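\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}

\title{Einstein metrics on homogeneous manifolds\\ with no homogeneous Einstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in every sufficiently large dimension there are infinitely many compact simply connected homogeneous manifolds which admit an Einstein metric, but admit none that is invariant under a transitive group. Each has the Wang--Ziller space $\SU(4)/\SU(2)$ as a factor. The metrics are obtained by perturbing an approximate solution, written down in a second, inhomogeneous description of the manifold.
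\end{abstract}

\section{Introduction}

A Riemannian metric $g$ on a closed manifold $M$ is \emph{Einstein} if
\begin{equation}\label{Ein}
\Ric(g)=\lambda g
\end{equation}
for some constant $\lambda$. It is a basic problem to decide which manifolds carry such a metric \cite{Besse}. In dimensions five and higher no obstruction is known, and there is no general existence theorem either.

The problem is most approachable when $M$ is \emph{homogeneous}, meaning that some compact Lie group acts transitively on it. For invariant metrics, \eqref{Ein} is then an algebraic system. The following results on compact simply connected homogeneous manifolds are the ones that concern us.
\begin{itemize}
\item There are general variational criteria for the existence of invariant Einstein metrics \cite{WZ86,BWZ,BK23}. Every such manifold of dimension at most $11$ has a homogeneous Einstein metric \cite{BK06}.
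\item Wang and Ziller \cite{WZ86} found that the $12$-dimensional space $X=\SU(4)/\SU(2)$, where $\SU(2)$ acts irreducibly on $\CC^4$, has no $\SU(4)$-invariant Einstein metric. Infinitely many other spaces without invariant solutions appear in \cite{WZ86,Bohm05}.
\item Inhomogeneous Einstein metrics are known on many spheres and products of spheres \cite{Bohm98,BGK}, and on some complex projective spaces \cite{CR}. These manifolds also have homogeneous Einstein metrics.
\end{itemize}
The examples of Wang and Ziller leave a question. Does their obstruction concern the manifold, or only the symmetry assumption? That is, \emph{if a compact simply connected homogeneous manifold admits an Einstein metric, must it admit a homogeneous one?} A positive answer would give manifolds of high dimension with no Einstein metric at all. To our knowledge, no simply connected homogeneous manifold without homogeneous Einstein metrics has been shown to carry any solution of \eqref{Ein}. We answer the question in the negative.

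\begin{thm}\label{main}
For every sufficiently large $n$, there are infinitely many pairwise non-homotopy-equivalent compact simply connected homogeneous $n$-manifolds $M$ such that
\begin{enumerate}[label=(\alph*)]
\item $M$ admits an Einstein metric with $\lambda>0$;
\item no closed manifold homotopy equivalent to $M$ admits a homogeneous Einstein metric.
\end{enumerate}
\end{thm}

Part (b) refers to all transitive groups. This distinction is essential here. We will see that $X\times S^{4k-1}$ has, for suitable $k$, a second transitive group for which \eqref{Ein} is solvable. Our examples come from twisting this manifold by a circle action that commutes with the first transitive group, but not with the second. The twist removes every homogeneous solution, yet it can be made so weak that the Einstein metric persists. The construction has four steps:
\begin{enumerate}[label=(\Roman*)]
\item Identify $X\times S^{4k-1}$ with a principal $\SU(4)$-bundle $W$ over $\HH P^{k-1}$.
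\item For large $k$, correct an approximately Einstein connection metric on $W$ to an exact one.
\item Show that the linearised equation at this metric is invertible on a suitable class of tensors.
\item Use this to solve \eqref{Ein} on the circle quotient of $W\times S^{13}$ with weights $(1,q)$, for large $q$.
\end{enumerate}
The metrics of Step (II) are of the kind studied by Jensen \cite{Jensen} and, over quaternionic K\"ahler bases, by Wang \cite{Wang}. The ansatz of Step (IV), a bundle over a K\"ahler--Einstein manifold whose size varies along the fibre, is familiar from \cite{LPP,Chen}. The proof of (b) follows the method of Onishchik and Totaro \cite{Totaro} for recovering a transitive group from homotopy groups. The paper is arranged as follows:
\begin{itemize}
\item Section \ref{prelim} defines the manifolds and carries out Step (I);
\item Section \ref{exclude} proves part (b);
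\item Section \ref{guarantee} carries out Step (IV), assuming that $W$ has a non-degenerate Einstein metric;
\item Section \ref{construct} verifies that assumption through Steps (II) and (III), using two computations from the Appendix.
\end{itemize}

\section{Geometric Preliminaries}\label{prelim}

Throughout, $G=\SU(4)$, and $H\cong\Sp(1)\cong\SU(2)$ is the subgroup acting irreducibly on $\CC^4$, so that $X=G/H$. Recall that the \emph{Dynkin index} of a homomorphism between simply connected simple groups is the integer by which it acts on $\pi_3$. It is non-zero if the homomorphism is non-trivial. We have $H\subset\Sp(2)\subset G$, with indices $10$ and $1$. By Schur's lemma, $H$ has finite centraliser in $G$, so it fixes no non-zero vector in the Lie algebra $\fg$.

\subsection{The manifolds}

Let $k\ge140$ be a multiple of $10$, let $q$ be an odd prime, and let $0\le r\le39$. The circle $T\subset\CC$ acts freely on $S^{4k-1}\times S^{13}\subset\CC^{2k}\times\CC^7$ by $z(x,y)=(zx,z^qy)$. Set
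\begin{equation}\label{defM}
N_{k,q}=(S^{4k-1}\times S^{13})/T,\qquad M_{k,q,r}=X\times N_{k,q}\times(S^{13})^r .
\end{equation}
The group $\SU(2k)\times\SU(7)$ acts transitively on $N_{k,q}$, which is one of the circle bundles of \cite{WZ90}. Thus $M_{k,q,r}$ is homogeneous, of dimension $4k+23+13r$.

\begin{lem}\label{top}
The manifold $M=M_{k,q,r}$ is simply connected and has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\pi_3(M)=\ZZ_{10}$ and $\pi_4(M)=0$.
\item The dimension of $\pi_{2d-1}(M)\otimes\QQ$ is $1$ for $d\in\{3,4,2k\}$, is $r+1$ for $d=7$, and is $0$ otherwise.
\item $H^2(M;\ZZ)\cong\ZZ$. If $u$ is a generator, then $u^7$ has order $q^7$, and $u^{2k-1}$ is non-zero in $H^{4k-2}(M;\ZZ_q)$.
\end{enumerate}
\end{lem}
\begin{proof}
Simple connectivity, (a) and (b) follow from the homotopy sequences of $H\to G\to X$ and $T\to S^{4k-1}\times S^{13}\to N_{k,q}$, together with $\pi_4(G)=0$. For (c), note that $X$ is $2$-connected, and that $N_{k,q}$ is an $S^{13}$-bundle over $\CC P^{2k-1}$ with Euler class $\pm q^7u^7$. The claims follow from its Gysin sequence with coefficients in $\ZZ$ and in $\ZZ_q$.
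\end{proof}

\subsection{A second description}

Let $S\subset\HH^k$ be the unit sphere. The group $\Sp(k)$ acts on $S$ from the left, and $H=\Sp(1)$ acts from the right, with quotient $B=\HH P^{k-1}$. Define
\[
W=(S\times G)/H,\qquad (x,a)\sim(xh,ah).
\]
Then $\Sp(k)\times G$ acts transitively on $W$, and the $G$-orbits are the fibres of $W\to B$. Let $\Un(k)\subset\Sp(k)$ be the subgroup of complex matrices, regard $T$ as its centre, and put
\[
\Gamma=\Un(k)\times G .
\]

\begin{lem}\label{diffeo}
There is a $T$-equivariant diffeomorphism $W\cong X\times S^{4k-1}$, where $T$ acts trivially on $X$ and by scalars on $S^{4k-1}\subset\CC^{2k}$. Consequently, for the action $z(w,y)=(zw,z^qy)$,
\[
(W\times S^{13})/T\cong X\times N_{k,q}.
\]
\end{lem}
\begin{proof}
Left multiplication by $\CC$ makes $E=(\HH\times G)/H$ a Hermitian vector bundle of rank two over $X$, with structure group $\SU(2)$. The manifold $W$ is the unit sphere bundle of $E^{\oplus k}$, and $T$ acts by scalars. So it suffices to show that $E^{\oplus k}$ is trivial.

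The space $X$ fibres over $G/\Sp(2)=S^5$. The fibre $\Sp(2)/H$ is a $2$-connected $7$-manifold with $\pi_3=\ZZ_{10}$. Hence the only cohomology of $X$ in positive even degree is $H^4(X)=\ZZ_{10}$ and $H^{12}(X)=\ZZ$. In particular $c_2(E)$ is torsion. Therefore $[E]-2$ has zero Chern character, and is a torsion element of $\tilde K(X)$.

The differentials of the Atiyah--Hirzebruch spectral sequence vanish rationally. Thus $\tilde K(X)$ contains $H^{12}(X)=\ZZ$, and the quotient is a subquotient of $\ZZ_{10}$. It follows that $10([E]-2)=0$. So $E^{\oplus k}$ is stably trivial, and it is trivial because its rank exceeds $\dim X$.
\end{proof}

\subsection{The linearised equation}

From now on $\lambda=1$. For a metric $g$ with $\Ric(g)=g$, define operators on symmetric $2$-tensors by
\[
\Delta_E=\nabla^*\nabla-2\mathring R,\qquad \beta=\delta+\tfrac12 d\,\mathrm{tr},
\]
with the conventions of \cite{Besse}, so that $\mathring Rg=\Ric(g)$. We use the standard identities
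\begin{equation}\label{lin}
(\Ric-g)'(h)=\tfrac12\Delta_Eh-\delta^*\beta h,\qquad
2\beta\delta^*=\nabla^*\nabla-1,\qquad
\Delta_E(\varphi g)=(\nabla^*\nabla\varphi-2\varphi)g .
\end{equation}
The operator $\beta$ is defined for every metric, and the contracted Bianchi identity gives $\beta(\Ric(g)-g)=0$.

\section{Excluding Homogeneous Solutions}\label{exclude}

In this section we show that the homotopy type of $M_{k,q,r}$ forces every homogeneous metric to have $X$ as a Riemannian factor.

The \emph{degrees} of a compact simply connected simple group $K$ are the integers $d$ with $\pi_{2d-1}(K)\otimes\QQ\neq0$. The largest is the Coxeter number, denoted $d(K)$. For the classical groups the degrees are
\[
\SU(m):\ 2,3,\dots,m;\qquad \Sp(m),\ \Spin(2m+1):\ 2,4,\dots,2m;\qquad \Spin(2m):\ 2,4,\dots,2m-2,\ m.
\]
The groups $G_2,F_4,E_6,E_7,E_8$ have $d(K)=6,12,12,18,30$. We need the following result, in the form given in \cite[\S4]{Totaro}.

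\begin{thm}[\textsc{Onishchik}]\label{Oni}
If $K'\to K$ is a non-trivial homomorphism of compact simply connected simple groups, then $d(K')\le d(K)$. If equality holds and the homomorphism is not an isomorphism, then $K/K'$ is one of
\[
\Spin(2m)/\Spin(2m-1)\ (m\ge4),\quad \SU(2m)/\Sp(m)\ (m\ge2),\quad \Spin(7)/G_2,\quad\Spin(8)/G_2,\quad E_6/F_4,
\]
and $K'$ has finite centraliser in $K$.
\end{thm}

Each space in this list is $3$-connected, so each inclusion has Dynkin index one.

\subsection{The matrix of Dynkin indices}

Let $M$ be a closed manifold homotopy equivalent to $M_{k,q,r}$, with a homogeneous metric. Since $M$ is simply connected, the semisimple part of its isometry group is transitive. We may therefore write $M=\hat G/\hat H$, where $\hat G=G_1\times\dots\times G_p$ acts by isometries, the $G_i$ are simply connected and simple, and no proper subproduct is transitive. Then $\hat H$ is connected. It projects onto no $G_i$, for otherwise the remaining factors would be transitive.

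Let $H_1,H_2,\dots$ be the universal covers of the simple factors of $\hat H$, and let $m_{ij}$ be the Dynkin index of $H_j\to G_i$. Lemma \ref{top}(a) gives an exact sequence
\[
0\to\pi_3(\hat H)\to\pi_3(\hat G)\to\ZZ_{10}\to0 .
\]
Hence the matrix $(m_{ij})$ is square, and
\begin{equation}\label{det}
\det(m_{ij})=\pm10 .
\end{equation}

Say that $G_i$ \emph{contributes} $d$ if $\pi_{2d-1}(\hat H)\otimes\QQ\to\pi_{2d-1}(G_i)\otimes\QQ$ is not surjective. The direct sum over $i$ of the cokernels of these maps is a subquotient of $\pi_{2d-1}(M)\otimes\QQ$. By Lemma \ref{top}(b), only $3,4,7,2k$ can be contributed, and each of $4$ and $2k$ is contributed by at most one factor. If a degree of $G_i$ is not contributed, then it is a degree of some $H_j$ with $m_{ij}\ne0$.

\begin{lem}\label{rows}
For each $i$, at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Row $i$ of $(m_{ij})$ has exactly one non-zero entry, and that entry is $1$, $2$ or $4$.
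\item $G_i$ is $\Sp(2)$ or $\SU(4)$, and it contributes $4$. Every non-zero entry $m_{ij}$ is $1$, $2$ or $4$, unless $H_j\cong\SU(2)$ acts irreducibly on $\CC^4$.
\end{enumerate}
\end{lem}
\begin{proof}
No row vanishes, by \eqref{det}, and distinct $H_j$ have commuting images in $G_i$. If $G_i$ does not contribute $d(G_i)$, then some $H_j\to G_i$ is on the list of Theorem \ref{Oni}, and (a) holds. So suppose that $G_i$ contributes $d(G_i)$.

\emph{Case $d(G_i)=3$.} Here $G_i=\SU(3)$. Its non-trivial proper connected semisimple subgroups are $\SU(2)$ and $\mathsf{SO}(3)$, with indices $1$ and $4$. This gives (a).

\emph{Case $d(G_i)=4$.} Here $G_i$ is $\Sp(2)$ or $\SU(4)$. The non-trivial proper connected semisimple subgroups of $\SU(4)$ are
\begin{itemize}
\item $\SU(3)$ and $\Sp(2)$, with index $1$;
\item the images of $\SU(2)\times\SU(2)$ acting on $\CC^2\oplus\CC^2$ and $\CC^2\otimes\CC^2$, with indices $(1,1)$ and $(2,2)$;
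\item the images of $\SU(2)$ acting with irreducible summands of dimensions $2+1+1$, $2+2$, $3+1$ and $4$, with indices $1,2,4$ and $10$.
\end{itemize}
Since $\Sp(2)\subset\SU(4)$ has index one, (b) holds for both groups.

\emph{Case $d(G_i)=7$.} Here $G_i=\SU(7)$. The degree $6$ is not contributed, so by Theorem \ref{Oni} some $H_j$ with $d(H_j)=6$ acts non-trivially on $\CC^7$. It is $\SU(6)$ or $\Sp(3)$ acting on $\CC^6$ with index $1$, or $\Spin(7)$ or $G_2$ acting on $\CC^7$ with index $2$. Its centraliser is abelian, so (a) holds.

\emph{Case $d(G_i)=2k$.} Here $G_i$ is $\SU(2k)$, $\Sp(k)$, $\Spin(2k+1)$ or $\Spin(2k+2)$. Let $V$ be its defining complex representation. The degree $2k-2$ is not contributed, so some $H_j$ with $d(H_j)\ge2k-2$ acts non-trivially on $V$. Such a group is classical, of rank at least $k-1$. Its only non-trivial irreducible representations of dimension at most $2k+2$ are the defining one and its dual, which have dimension at least $d(H_j)$. Hence $V$ is the sum of one of these and a trivial representation $V_0$, and $m_{ij}\in\{1,2\}$. Any other simple factor of $\hat H$ acts only on $V_0$. We show that it acts trivially, which gives (a).

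If $G_i=\SU(2k)$, then $2k-1$ is not contributed either. So we may take $d(H_j)\ge2k-1$, and then $\dim V_0\le1$.

If $G_i$ is a spin group, then $V$ is orthogonal, so $H_j=\Spin(m)$ with $m\ge2k-1$. A second factor can occur only as $\Spin(2k-1)\cdot\Spin(3)\subset\Spin(2k+2)$. This subgroup has only even degrees, so $G_i$ would contribute its odd degree $k+1$. That is impossible.

If $G_i=\Sp(k)$, then $V$ is symplectic, so $H_j=\Sp(k-1)$. Suppose that there is a second factor. Then $\hat H$ projects onto $\Sp(k-1)\times\Sp(1)\subset G_i$. We claim that $d(G_l)\le12$ for $l\ne i$. Indeed, $G_l$ can contribute only $3$, $4$ or $7$. So either $d(G_l)\le7$, or $G_l$ is on the list of Theorem \ref{Oni}. On that list, $\Spin(2m)$ contributes $m$, and $\SU(2m)$ contributes $5$ if $m\ge3$. The claim follows.

By Theorem \ref{Oni}, $H_j$ maps trivially to each such $G_l$. Therefore $\hat H\cap G_i=\Sp(k-1)\times\Lambda$, where $\Lambda$ is normal in $\Sp(1)$. The $G_i$-orbits are the fibres of a bundle $M\to\hat G/(G_i\hat H)$, and they are copies of $S^{4k-1}$, $\mathbb{R}P^{4k-1}$ or $\HH P^{k-1}$. Since $q$ is odd, the fibre has no $\ZZ_q$-cohomology in degrees $1$ and $2$. So the reduction of $u$ modulo $q$ is pulled back from the base. The base has dimension at most
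\[
\dim M-(4k-4)=27+13r<4k-2 .
\]
Hence $u^{2k-1}$ vanishes modulo $q$, contradicting Lemma \ref{top}(c).
\end{proof}

\subsection{Splitting off the Wang--Ziller space}

\begin{prop}\label{nohom}
No closed manifold homotopy equivalent to $M_{k,q,r}$ has a homogeneous Einstein metric.
\end{prop}
\begin{proof}
At most one factor contributes $4$, so we may order the factors so that rows $2,\dots,p$ satisfy Lemma \ref{rows}(a). By \eqref{det}, their non-zero entries lie in distinct columns, and we may take these entries to be $m_{22},\dots,m_{pp}$. Then $H_1$ maps trivially to $G'=G_2\times\dots\times G_p$, and $m_{11}m_{22}\cdots m_{pp}=10$. So $5$ divides $m_{11}$. By Lemma \ref{rows}, $G_1$ is $\Sp(2)$ or $\SU(4)$, and $H_1\cong\SU(2)$ acts irreducibly on $\CC^4$.

The centraliser of $H_1$ in $G_1$ is finite. Therefore the other simple factors of $\hat H$, and its connected centre, project trivially to $G_1$. It follows that $\hat H=H_1\times H'$ with $H'\subset G'$, and
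\[
M=G_1/H_1\times G'/H' .
\]

Suppose that $G_1=\Sp(2)$. The generator of $\pi_4(S^3)=\ZZ_2$ is a suspension, and $H_1\to\Sp(2)$ has even index. So $\pi_4(H_1)\to\pi_4(\Sp(2))=\ZZ_2$ is zero, and $\pi_4(G_1/H_1)\ne0$. This contradicts $\pi_4(M)=0$. Hence $G_1/H_1=X$.

At the base point, $H_1$ fixes no non-zero vector tangent to $X$, and it fixes every vector tangent to $G'/H'$. So the factors are orthogonal, and the metric is a Riemannian product of invariant metrics. If it were Einstein, $X$ would have an $\SU(4)$-invariant Einstein metric, contrary to \cite{WZ86}.
\end{proof}

\section{A Criterion for a Solution}\label{guarantee}

We now carry out Step (IV). All that we need to know about $W$ is collected in one assumption, which is verified in Section \ref{construct}.

\begin{ass}\label{A}
There is a $\Gamma$-invariant metric $g_W$ on $W$ with $\Ric(g_W)=g_W$, for which $\Delta_E$ is injective on $\Gamma$-invariant symmetric $2$-tensors.
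\end{ass}

\subsection{The weight as a continuous parameter}

The manifolds $(W\times S^{13})/T$ vary with $q$, so we first transfer the equation to a fixed space. Let $\kappa$ generate the action of $T$ on $W$, and let $\xi$ generate its scalar action on $S^{13}$. Let $\theta$ be the $\Un(7)$-invariant $1$-form on $S^{13}$ with $\theta(\xi)=1$. For $s\in\mathbb{R}$, consider the vector field
\[
\xi_s=\xi+s\kappa\quad\text{on }W\times S^{13}.
\]
The bundle $\mathcal Q=TW\oplus\ker\theta$ is complementary to $\xi_s$ for every $s$. The group $\Gamma\times\Un(7)$ preserves $\mathcal Q$ and $\xi_s$, and contains the flow of $\xi_s$. In this section, \emph{invariant} refers to this group.

An invariant covariant tensor on $\mathcal Q$, extended by zero on $\xi_s$, descends to the local orbit spaces of $\xi_s$. For $s=1/q$ the orbit space is $(W\times S^{13})/T$. For $s=0$ it is $W\times Z$, where $Z=\CC P^6$.

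Let $g_Z$ be the Fubini--Study metric with $\Ric(g_Z)=g_Z$. The isotropy group $\Un(6)$ acts irreducibly on $\ker\theta$. So the invariant symmetric $2$-tensors on $\mathcal Q$ are precisely the tensors
\[
h_W+\varphi\,g_Z,
\]
where $h_W$ is a $\Gamma$-invariant symmetric $2$-tensor and $\varphi$ is a $\Gamma$-invariant function on $W$. Likewise, the invariant $1$-forms are the $\Gamma$-invariant $1$-forms on $W$. We measure these objects in H\"older norms on $W$, with a fixed exponent $\alpha\in(0,1)$.

For an invariant metric $g$ on $\mathcal Q$, let $\Ric_s(g)$ and $\beta_{s,g}$ be the Ricci tensor and the operator $\beta$ of the induced metric on the local orbit spaces, pulled back to $\mathcal Q$. By naturality, $\Ric_s(g)$ is invariant and $\beta_{s,g}$ preserves invariance.

To see how they depend on $s$, choose a local section $\sigma:U\to S^{13}$ over an open set $U\subset Z$. Then $W\times\sigma(U)$ is transverse to every $\xi_s$. On it, $h_W+\varphi g_Z$ induces the quadratic form
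\[
(v,w)\mapsto h_W\big(v-s\,\theta(\sigma_*w)\kappa,\ v-s\,\theta(\sigma_*w)\kappa\big)+\varphi\,g_Z(w,w).
\]
Thus $\Ric_s$ is a quasilinear second-order operator on $W$ whose coefficients are smooth in $s$. Similarly, $\beta_{s,g}$ is a linear first-order operator whose coefficients are smooth in $s$ and the $1$-jet of $g$.

The metric $g_0=g_W+g_Z$ satisfies $\Ric_0(g_0)=g_0$. It is our approximate solution, with error $O(s)$.

\subsection{Existence}

\begin{prop}\label{exist}
Under Assumption \ref{A}, the manifold $X\times N_{k,q}$ has a metric with $\Ric(g)=g$ for all sufficiently large $q$.
\end{prop}
\begin{proof}
Let $\Delta_E$, $\beta$ and $\delta^*$ be the operators of the Einstein manifold $(W\times Z,g_0)$. Then
\[
\Delta_E(h_W+\varphi g_Z)=\Delta_E^{W}h_W+(\nabla^*\nabla\varphi-2\varphi)g_Z .
\]
By Assumption \ref{A} and the last identity in \eqref{lin}, this operator is injective on invariant tensors. As it is elliptic and self-adjoint, it is an isomorphism from invariant $C^{3,\alpha}$ tensors to invariant $C^{1,\alpha}$ tensors.

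We work in the Bianchi gauge (see \cite{Biquard}). For small invariant $h$, set
\[
\Phi(s,h)=\Ric_s(g_0+h)-(g_0+h)+\delta^*\beta h .
\]
This is a smooth map into $C^{1,\alpha}$, defined near the origin of $\mathbb{R}\times C^{3,\alpha}$. We have $\Phi(0,0)=0$ and $\partial_h\Phi(0,0)=\frac12\Delta_E$. The implicit function theorem gives solutions $h_s$ of $\Phi(s,h_s)=0$ for small $s$, with $h_s\to0$ in $C^{3,\alpha}$ as $s\to0$. The equation is elliptic for small $s$, so $h_s$ is smooth.

It remains to show that the gauge term vanishes. We first claim that every invariant $1$-form $\omega$ satisfies
\begin{equation}\label{gauge}
\|\delta^*\omega\|_{C^{1,\alpha}}\le C\|\beta\delta^*\omega\|_{C^{0,\alpha}} .
\end{equation}
Diffeomorphism invariance and \eqref{lin} give $\Delta_E\delta^*\omega=2\delta^*\beta\delta^*\omega$. So if $\beta\delta^*\omega=0$, then $\delta^*\omega=0$. We may therefore assume that $\omega$ is orthogonal to the kernel of the elliptic operator $\beta\delta^*$. Then \eqref{gauge} follows from the Schauder estimate.

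Now put $g_s=g_0+h_s$ and $\eta=\delta^*\beta h_s=g_s-\Ric_s(g_s)$. The Bianchi identity gives $\beta_{s,g_s}\eta=0$. Hence, as $s\to0$,
\[
\|\eta\|_{C^{1,\alpha}}\le C\|(\beta-\beta_{s,g_s})\eta\|_{C^{0,\alpha}}\le o(1)\,\|\eta\|_{C^{1,\alpha}} .
\]
Thus $\eta=0$ for small $s$. Take $s=1/q$ and apply Lemma \ref{diffeo}.
\end{proof}

\section{High-Dimensional Construction}\label{construct}

What is left is to verify Assumption \ref{A} for large $k$. This is done in Propositions \ref{hom} and \ref{nondeg} below. We first record how the theorem follows.

\begin{proof}[Proof of Theorem \ref{main}]
Given $n$, choose $0\le r\le39$ with $13r\equiv n-23\pmod{40}$. Then $k=(n-23-13r)/4$ is a multiple of $10$. If $n$ is large, then $k\ge140$ and Assumption \ref{A} holds. By Proposition \ref{exist}, $X\times N_{k,q}$ has a metric with $\Ric(g)=g$ for every large prime $q$. Its product with $r$ round spheres of the appropriate radius is an Einstein metric on the $n$-manifold $M_{k,q,r}$. Part (b) is Proposition \ref{nohom}. By Lemma \ref{top}(c), different primes give different homotopy types.
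\end{proof}

In the rest of the paper, all constants are independent of $k$, and $o(1)$ refers to $k\to\infty$.

\subsection{Step (II): An Einstein metric on $W$}

Let $g_B$ be the metric on $B$ induced by the unit sphere $S$, so that $\Ric(g_B)=(4k+4)g_B$. Choose $\tau>0$ and an $\mathrm{Ad}(H)$-invariant inner product $\gamma$ on $\fg$, viewed as a left-invariant metric on $G$. Put $\rho=(4k+4)\tau$.

The Hopf connection on $S\to B$ determines a metric $g$ on $W$ for which $W\to(B,\rho g_B)$ is a Riemannian submersion with totally geodesic fibres $(G,\gamma)$ \cite[9.59]{Besse}. This metric is invariant under $\Sp(k)\times G$. Let $\mathcal V$ and $\mathcal H$ be its vertical and horizontal bundles. The isotropy group of each point contains an element $\iota=-\mathrm{Id}\in\Sp(k-1)$, which acts as $+1$ on $\mathcal V$ and as $-1$ on $\mathcal H$.

Let $e_1,e_2,e_3\in\fg$ correspond to the standard imaginary quaternions in the Lie algebra of $H$. A point $x\in S$ identifies the fibre over $[x]$ with $G$, and $\mathcal H$ with $(x\HH)^\perp$. Let $J_a$ be right multiplication by $e_a$ on $\mathcal H$. Up to an overall sign, the O'Neill tensor is given on horizontal vectors by
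\begin{equation}\label{ON}
A_YY'=\rho^{-1}\sum_{a=1}^3 g(J_aY,Y')\,e_a .
\end{equation}
Let $\gamma_0$ be the bi-invariant metric on $G$ with $\Ric(\gamma_0)=\gamma_0$.

\begin{prop}\label{hom}
For large $k$, there is a choice of $(\gamma,\tau)=(\gamma_0,1)+o(1)$ for which $\Ric(g)=g$.
\end{prop}
\begin{proof}
Invariance under $\iota$ gives $\Ric(\mathcal V,\mathcal H)=0$. Put $\varepsilon=(4k+4)^{-1}$, and note that $\dim B=4k-4$. By \eqref{ON} and O'Neill's formulas \cite[9.36]{Besse}, the vertical and horizontal parts of $\Ric(g)=g$ are
\begin{align*}
\Ric(\gamma)+\frac{\varepsilon(1-8\varepsilon)}{\tau^2}\sum_a\gamma(e_a,\cdot)\otimes\gamma(e_a,\cdot)&=\gamma,\\
\frac1\tau-\frac{2\varepsilon^2}{\tau^2}\sum_a\gamma(e_a,e_a)&=1 .
\end{align*}
This finite-dimensional system depends on $k$ only through $\varepsilon$. At $\varepsilon=0$ it decouples, and it is solved by $(\gamma_0,1)$.

If $h$ is an $\mathrm{Ad}(H)$-invariant symmetric form on $\fg$, then $\beta h\in\fg^*$ is fixed by $H$, and so vanishes. By \eqref{lin}, the linearisation of the system at $(\gamma_0,1)$ is therefore $(h,t)\mapsto(\frac12\Delta_Eh,-t)$. By Lemma \ref{group}, the kernel of $\Delta_E$ on left-invariant symmetric tensors is a copy of $\fg$, which has no non-zero $H$-fixed vector. The implicit function theorem now applies.
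\end{proof}

We take this metric as $g_W$.

\subsection{Step (III): Non-degeneracy}

The $G$-invariant symmetric $2$-tensors on $W$ are the sections of the bundle
\[
\mathrm{Sym}^2(\mathbf g\oplus TB)^*\to B,\qquad \mathbf g=S\times_H\fg .
\]
Give this bundle the metric induced by $\gamma_0$ and $\rho g_B$. Let $\nabla^B$ be its connection induced by the Hopf and Levi-Civita connections. Define a parallel endomorphism $P$ by
\[
P=\begin{cases}
\Delta_E\text{ of }(G,\gamma_0)&\text{on }\mathrm{Sym}^2\mathbf g^*,\\
1&\text{on }\mathbf g^*\otimes T^*B,\\
-2&\text{on multiples of }g_B,\\
0&\text{on the trace-free part of }\mathrm{Sym}^2T^*B.
\end{cases}
\]
By Lemma \ref{group}, $P\ge-2$. Our model for the operator $\Delta_E$ of $g_W$ is
\[
L=(\nabla^B)^*\nabla^B+P\quad\text{on }(B,\rho g_B).
\]
Write $(\cdot,\cdot)$ for the $L^2$ product over $B$, and set
\[
\|h\|^2=((L+3)h,h)\ge\int_B|\nabla^Bh|^2+|h|^2 .
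\]

\begin{lem}\label{compare}
Let $v$ be the volume of $(G,\gamma)$. Uniformly over all $G$-invariant symmetric $2$-tensors $h,h'$ on $W$,
\[
\frac1v\int_W\langle\Delta_Eh,h'\rangle=(Lh,h')+o(1)\,\|h\|\,\|h'\| .
\]
\end{lem}
\begin{proof}
We use full tensor norms. By the Cauchy--Schwarz inequality, a contraction between two tensors has norm at most the product of their norms, whatever the dimension. From \eqref{ON} we get $|A|^2\le Ck\rho^{-2}\le C/k$.

Define a connection $D$ on $TW$ by
\[
D_UU'=\nabla_UU',\qquad D_YU=(\nabla_YU)^{\mathcal V},\qquad D_YY'=(\nabla_YY')^{\mathcal H},\qquad D_UY=[U,Y]^{\mathcal H},
\]
for vertical $U,U'$ and horizontal $Y,Y'$. In these four cases, $\nabla-D$ equals $0$, $A_YU$, $A_YY'$ and $A_YU$. Hence
\begin{equation}\label{nablaD}
|\nabla h-Dh|\le Ck^{-1/2}|h| .
\end{equation}

The horizontal $D$-derivative of $A$ is an invariant tensor with three horizontal arguments, so it vanishes by invariance under $\iota$. Its derivative in a vertical direction $U$ is obtained by replacing $e_a$ with $\nabla_Ue_a$ in \eqref{ON}. Therefore
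\[
|\nabla A|\le|DA|+C|A|^2\le Ck^{-1/2}.
\]
Let $R_0$ be the direct sum of the curvature tensors of the fibre and the base. The fibres are totally geodesic, so by \cite[9.28]{Besse} the curvature tensor of $g_W$ differs from $R_0$ by a fixed number of terms, each a block of $\nabla A$ or a contraction of $A$ with $A$. Consequently
\begin{equation}\label{curv}
|\mathring Rh-\mathring R_0h|\le Ck^{-1/2}|h| .
\end{equation}

For $G$-invariant $h$, the horizontal part of $Dh$ is $\nabla^Bh$. The vertical part $D^{\mathcal V}h$ is algebraic: it is the Levi-Civita connection of $\gamma$ acting on the vertical arguments, which are left-invariant. We claim that
\begin{equation}\label{pot}
\langle D^{\mathcal V}h,D^{\mathcal V}h'\rangle-2\langle\mathring R_0h,h'\rangle=\langle Ph,h'\rangle+o(1)|h||h'| .
\end{equation}
Both bilinear forms split over the four blocks in the definition of $P$. On the first block the claim holds because $\gamma\to\gamma_0$. On the second, $\mathring R_0=0$, and $\nabla^*\nabla=1$ on left-invariant $1$-forms of $(G,\gamma_0)$ by Lemma \ref{group}. On the third, $\mathring R_0=1/\tau\to1$. On the fourth, $|\mathring R_0h|\le10\rho^{-1}|h|$ by Lemma \ref{base}(a).

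Now integrate $\langle\nabla h,\nabla h'\rangle-2\langle\mathring Rh,h'\rangle$ over $W$, and apply \eqref{nablaD}, \eqref{curv} and \eqref{pot}. Replacing $\gamma$ by $\gamma_0$ in the inner products adds another error $o(1)\|h\|\|h'\|$.
\end{proof}

\begin{prop}\label{nondeg}
For large $k$, the metric $g_W$ satisfies Assumption \ref{A}.
\end{prop}
\begin{proof}
We first show that, for large $k$, the operator $L$ has no eigenvalue in $(-\frac12,\frac12)$ on $\Un(k)$-invariant sections. It preserves the eigenbundles of $P$. By Lemma \ref{group}, these are of three kinds. Recall that $\rho/4k\to1$.
\begin{itemize}
\item Where $P\ge1$, we have $L\ge1$.
\item $P=0$ on a copy of $\mathbf g$ and on the trace-free symmetric tensors of $B$. There $L\ge1-o(1)$, by Lemma \ref{base}(c) and (d).
\item $P=-2$ on two trivial line bundles. There the eigenvalues of $L$ are equal to $-2$ or are at least $2-o(1)$, by Lemma \ref{base}(b).
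\end{itemize}
So every eigenvalue $\mu$ satisfies $\mu\ge-2$ and $|\mu|\ge\frac12$. In particular, $|\mu|\ge(\mu+3)/7$.

Let $h$ be $\Gamma$-invariant with $\Delta_Eh=0$. Split $h=h_++h_-$ according to the positive and negative eigenspaces of $L$, and put $h'=h_+-h_-$. Then $\|h'\|=\|h\|$ and $(Lh,h')\ge\frac17\|h\|^2$. Lemma \ref{compare} gives $0\ge(\frac17-o(1))\|h\|^2$. Hence $h=0$ once $k$ is large.
\end{proof}

\section{Concluding Remarks}

The Einstein metric on $X\times N_{k,q}$ is invariant under $\Gamma\times\Un(7)$, whose orbit space is the interval $\HH P^{k-1}/\Un(k)$. It therefore has cohomogeneity one. By Proposition \ref{nohom}, this is the smallest cohomogeneity that an Einstein metric on this manifold can have.

We have not made the lower bounds on $k$ and $q$ explicit, and we do not know the lowest dimension in which Theorem \ref{main} holds. By \cite{BK06}, it is at least $12$. Whether $\SU(4)/\SU(2)$ itself admits an Einstein metric is not decided by our argument, which needs the other factor to supply its small parameters.

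\appendix
\section{Analytic Preliminaries}

This appendix contains the computations on the fibre and the base of $W\to B$ that were used in Section \ref{construct}.

\subsection{The fibre}

\begin{lem}\label{group}
On $(G,\gamma_0)$, we have $\nabla^*\nabla=1$ on left-invariant $1$-forms. On left-invariant symmetric $2$-tensors, $\Delta_E$ has eigenvalues $-2,0,1,3$. The $(-2)$-eigenspace is $\mathbb{R}\gamma_0$, and the kernel is isomorphic to the adjoint representation.
\end{lem}
\begin{proof}
Let $(E_i)$ be an orthonormal basis of $\fg$. Since $\nabla_UV=\frac12[U,V]$, the operator $\nabla^*\nabla$ acts on left-invariant tensors as the Casimir operator $\mathcal C=-\frac14\sum_iE_i^2$. On $\fg$ this is the Ricci endomorphism, which is the identity. For symmetric $h$,
\[
\mathring Rh=\tfrac14\sum_ih([E_i,\cdot],[E_i,\cdot]),\qquad
\mathcal Ch=2h-\tfrac12\sum_ih([E_i,\cdot],[E_i,\cdot]).
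\]
Thus $\Delta_E=2(\mathcal C-1)$.

For $\fg\cong\mathfrak{so}(6)$, the representation $\mathrm{Sym}^2\fg$ has four irreducible summands. Their dimensions are $1,15,20,84$, and their highest weights are $(0,0,0)$, $(1,1,0)$, $(2,0,0)$, $(2,2,0)$. The second is the adjoint representation. On the summand with highest weight $(a,b,0)$ we have $\mathcal C=\frac18\big(a(a+4)+b(b+2)\big)$. The resulting values are $0,1,\frac32,\frac52$.
\end{proof}

\subsection{The base}

\begin{lem}\label{base}
The following hold on $(B,g_B)$.
\begin{enumerate}[label=(\alph*)]
\item $|\mathring Rh|\le10|h|$ for every trace-free symmetric $2$-tensor $h$.
\item Every non-zero eigenvalue of $\nabla^*\nabla$ on $\Un(k)$-invariant functions is at least $4(4k+2)$.
\item $\int|\nabla^Bf|^2\ge(4k-C)\int|f|^2$ for every section $f$ of $\mathbf g$, with $C$ independent of $k$.
\item $\int|\nabla h|^2\ge(4k-21)\int|h|^2$ for every $\Un(k)$-invariant trace-free symmetric $2$-tensor $h$.
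\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from the curvature tensor of $\HH P^{k-1}$, which gives
\[
\mathring Rh=(\mathrm{tr}\,h)g_B-h+3\sum_ah(J_a\cdot,J_a\cdot).
\]
For the rest we use two facts. First, a vector-valued function $F$ on $S$ with mean zero satisfies
\begin{equation}\label{Poin}
\int_S|dF|^2\ge(4k-1)\int_S|F|^2 .
\end{equation}
Second, $\HH^k\cong\CC^k\otimes\CC^2$ is irreducible as a real representation of $\Un(k)\times H$. So its only invariant quadratic forms are the multiples of $|x|^2$.

(b) An invariant eigenfunction lifts to a $\Un(k)\times H$-invariant harmonic polynomial of some degree $j$, and its eigenvalue is $j(j+4k-2)$. Since $-1\in H$, the degree is even. The second fact excludes $j=2$.

(c) The section $f$ lifts to an $H$-equivariant map $F:S\to\fg$. Its mean is fixed by $H$, and so is zero. The horizontal part of $dF$ is $\nabla^Bf$. The vertical part has squared norm $\sum_a|[e_a,F]|^2\le C|F|^2$. Now apply \eqref{Poin}.

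(d) Lift $h$ to a map $F$ from $S$ to the trace-free symmetric endomorphisms of $\mathbb{R}^{4k}$, with $F(x)=0$ on $x\HH$. This map is $\Un(k)\times H$-equivariant, so its mean is zero by the second fact.

Let $Y$ be horizontal. The block of $\partial_YF$ on $(x\HH)^\perp$ is $\nabla_Yh$. Differentiating $F(x)(xe)=0$ gives $(\partial_YF)(xe)=-F(Ye)$ for $e\in\{1,e_1,e_2,e_3\}$. Summing over an orthonormal basis of horizontal vectors, we find that the horizontal part of $dF$ has squared norm $|\nabla h|^2+8|h|^2$.

By equivariance, each of the three vertical derivatives of $F$ is its commutator with an orthogonal complex structure, and so has norm at most $2|h|$. Therefore $|dF|^2\le|\nabla h|^2+20|h|^2$, and \eqref{Poin} completes the proof.
\end{proof}

\end{document}
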